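\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{scholium}[theorem]{Scholium}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{Propagating quasiconvexity along sections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F65, 20F67}
\keywords{quasiconvex subgroup, hyperbolic extension, qi section, convex cocompact subgroup}

\begin{abstract}
Consider a hyperbolic extension $G$ of a closed surface group or a free group by a convex cocompact group $Q$, and the preimage $G_1<G$ of a quasiconvex subgroup of $Q$. Mj and Sardar proved that every quasiconvex subgroup of infinite index in $G_1$ stays quasiconvex in $G$. We give a short proof by writing down a retraction of $G$ onto the subgroup. The argument uses qi sections and nearest point projections in place of Cannon-Thurston maps and their laminations.
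\end{abstract}
\maketitle

\section{Introduction}
This paper gives an elementary proof of the main theorem of Mj and Sardar \cite{MS}, guided by the following principle.

\begin{scholium}\label{schol}
In an exact sequence
$$1\to K\longrightarrow G\stackrel{\pi}\longrightarrow Q\to 1 \eqno{(*)}$$
of hyperbolic groups, a quasiconvex subgroup of a subbundle can be distorted in $G$ only if it runs along long fiber geodesics that become short in some other fiber.
\end{scholium}

The theorem concerns two families of sequences. In each, $Q$ is a subgroup of $Out(K)$ and $G$ is its preimage in $Aut(K)$.
\begin{enumerate}
\item $K=\pi_1(\Sigma)$ for a closed orientable surface $\Sigma$ of genus at least $2$, and $Q<MCG(\Sigma)$.
\item $K=F_n$ with $n>2$, and $Q<Out(F_n)$.
\end{enumerate}
One calls $Q$ \emph{convex cocompact} if its orbit maps to the curve complex, respectively the free factor complex, are quasi-isometric (qi) embeddings.

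Scott and Swarup \cite{SS} treated the first family with $Q$ cyclic, and showed that finitely generated subgroups of infinite index in $K$ are quasiconvex in $G$. This was carried over to free groups by Mitra \cite{M99}, and to convex cocompact $Q$ by Dowdall-Kent-Leininger \cite{DKL}, Dowdall-Taylor \cite{DT} and Mj-Rafi \cite{MR}. Mj and Sardar then passed from the fiber to a subbundle.

\begin{theorem}[{\cite[Theorem 1.2]{MS}}]\label{main}
Suppose that the sequence $(*)$ of hyperbolic groups belongs to one of the two families, with $Q$ infinite and convex cocompact. If $Q_1$ is a qi embedded subgroup of $Q$, then every quasiconvex subgroup $H$ of infinite index in $G_1=\pi^{-1}(Q_1)$ is quasiconvex in $G$.
\end{theorem}

The proof in \cite{MS}, the only one we know of, reduces this to the earlier case $Q_1=\{1\}$. The reduction rests on two theorems of Krishna and Sardar \cite{KS}: the pair $(G_1,G)$ has a Cannon-Thurston map, and the leaves of its lamination stay near a fiber.

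We use neither. To retract $G$ onto $H$, slide a point along a qi section until it lies over the nearest point of $Q_1$, and then project it to $H$ inside $G_1$. Sliding stretches an edge of $G$ to a fiber geodesic that we call \emph{pinched}. The key observation (Proposition \ref{key}) is that these geodesics are uniform quasigeodesics of $G_1$. So the retraction is Lipschitz unless long pinched geodesics run along $H$, which is Scholium \ref{schol}. We draw two conclusions, valid for any sequence $(*)$ of infinite hyperbolic groups. If $H$ is distorted in $G$, then $H\cap K$ contains
\begin{enumerate}
\item a finitely generated subgroup that is distorted in $G$ (Theorem \ref{general}), and
\item an infinite finitely generated subgroup $A$ with $gAg^{-1}\subset A$ for some $g\in G$ whose image in $Q$ has infinite order (Theorem \ref{invariant}).
\end{enumerate}
The first is the reduction of \cite[Theorem 4.1]{MS}, and it completes the proof of Theorem \ref{main} in Section \ref{sec-es}. The second is a supplement. It lets us replace the quoted case $Q_1=\{1\}$ by a known property of a single automorphism. The variants in \cite{MS} for complexes and graphs of groups are not discussed here.

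Several ideas are borrowed. Fiberwise projection to the geodesics between two sections is Mitra's ladder construction \cite{M98}, and its use to produce new sections comes from \cite{MS12}. The alternative that sliding along sections is either Lipschitz or yields long pinched geodesics appears for trees of spaces in \cite[Lemma 4.2]{M04}, where a pigeonhole argument then produces infinite height. Projecting a path to a subgroup one piece at a time is also the strategy of \cite{KLS,DKL}. Proposition \ref{key} is a version for finite segments of results on leaves in \cite[Section 6]{KS}. Our contribution is its direct proof, its use in the retraction, and the orbit count of Section \ref{sec-inv}.

\section{A coarse geometric fact}

\subsection{Preliminaries}
Points of graphs are always vertices, $[x,y]$ is a geodesic, and $N_D(Y)$ is the closed $D$-neighborhood of $Y$. The words \emph{close}, \emph{bounded} and \emph{uniform} refer to bounds that depend only on the groups, their generating sets, and the constants in the hypotheses at hand. We use four standard properties of hyperbolic graphs (see \cite[Chapter III.H]{BH} and \cite{GH}).
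\begin{itemize}
\item[(H1)] Uniform quasigeodesics with close endpoints are Hausdorff close. Hence triangles and quadrilaterals made of uniform quasigeodesics are uniformly slim.
\item[(H2)] A nearest point projection $P$ to a quasiconvex set $Y$ takes close points to close points. For $y\in Y$, every geodesic $[x,y]$ passes close to $P(x)$.
\item[(H3)] For such $Y$ and a given quasigeodesic constant, there is $D$ as follows. If $d(P(x),P(x'))>D$, then each quasigeodesic from $x$ to $x'$ has a subpath in $N_D(Y)$ whose endpoints are within $D$ of $P(x)$ and $P(x')$. The constant $D$ depends on $Y$ only through its quasiconvexity constant.
\item[(H4)] Let $m(x,y,z)$ be a point of $[x,y]$ nearest to $z$. It is a coarse barycenter of the triangle $xyz$. Thus it moves a bounded amount when $x,y,z$ do, and it commutes with quasi-isometries up to bounded error.
\end{itemize}
The bounds in (H4) hold for any choice of $[x,y]$. If a geodesic from $x$ to $y$ has already been named, we use that one to define $m$.

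We also use the following standard facts about a hyperbolic group. A subgroup is quasiconvex if and only if it is finitely generated and undistorted. The limit set $\Lambda$ of an infinite normal subgroup is the whole boundary, and that of a quasiconvex subgroup of infinite index is not. Torsion subgroups are finite, and there is no subgroup $\mathbb Z^2$.

\subsection{Finitely generated subgroups from paths}
The usual proof that quasiconvex subgroups are finitely generated gives the following.

\begin{fact}\label{walk}
Let a group $A$ act freely on a connected locally finite graph. Let $\lambda$ be a path that starts at $u$ and lies in $N_D(Au)$. Then $\lambda\subset N_D(A'u)$, where $A'$ is generated by the finitely many elements of $A$ that move $u$ at most $2D+1$.
\end{fact}

\begin{proof}
Choose $h_i\in A$ with $h_iu$ within $D$ of the $i$-th vertex of $\lambda$, taking $h_0=1$. Each $h_i^{-1}h_{i+1}$ moves $u$ at most $2D+1$, so every $h_i$ lies in $A'$.
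\end{proof}

\section{Sections and pinched geodesics}
From now on $(*)$ is any exact sequence of infinite hyperbolic groups, $Q_1<Q$ is qi embedded, and $G_1=\pi^{-1}(Q_1)$. The group $K$ is non-elementary, since otherwise $\partial G=\Lambda_G(K)$ would have two points and $Q$ would be finite. The group $G_1$ is hyperbolic \cite[Remark 4.4]{MS12}, as the statement of Theorem \ref{main} presupposes.

Choose nested finite symmetric generating sets for $K<G_1<G$, with word metrics $d_K$, $d_1$, $d$. Give $Q$ the image of the generating set of $G$, so that $\pi$ is $1$-Lipschitz. Each fiber $X_q=\pi^{-1}(q)$ is a copy of the Cayley graph of $K$, with metric $d_K(x,y)=d_K(1,x^{-1}y)$. Geodesics, neighborhoods and the map $m$ in a fiber refer to this metric. The three metrics are left invariant and have finite balls. Hence \emph{two points that are close in one of them are close in any other that is defined on the pair}.

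\subsection{Qi sections}
A \emph{$k$-section} is a $k$-Lipschitz map $s:Q\to G$ with $\pi\circ s=\mathrm{id}$. As $\pi$ is $1$-Lipschitz, $s$ takes geodesics to $k$-quasigeodesics. Its translate by $g\in G$, namely $q\mapsto g\,s(\pi(g)^{-1}q)$, is again a $k$-section.

Mosher \cite{Mos} proved that an exact sequence of finitely generated groups with non-elementary hyperbolic kernel has a $k_0$-section for some $k_0$. Translating it, we fix for every $g\in G$ a $k_0$-section $s_g$ with $s_g(\pi(g))=g$.

\begin{lemma}\label{median}
If $a,b,c$ are $k$-sections, then the map $m(a,b,c)$ given by $q\mapsto m(a(q),b(q),c(q))$ is a uniform section.
\end{lemma}

\begin{proof}
Let $q'=q\pi(e)$ for a generator $e$ of $G$. The bijection $x\mapsto xe$ from $X_q$ to $X_{q'}$ is uniformly bi-Lipschitz, since conjugation by $e$ is an automorphism of $K$. It sends $a(q),b(q),c(q)$ close to $a(q'),b(q'),c(q')$. By (H4) it sends $m(a,b,c)(q)$ close to $m(a,b,c)(q')$. It also moves each point at most $1$ in $G$, so these two values of $m(a,b,c)$ are close.
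\end{proof}

\begin{lemma}\label{between}
If two $k$-sections $a,b$ are close over $p$ and over $p'$, then they are close over every point $q$ that is close to $[p,p']$.
\end{lemma}

\begin{proof}
By (H1) in $G$, the point $a(q)$ is close to $b(q')$ for some $q'\in[p,p']$. Applying $\pi$ shows that $q'$ is close to $q$. So $b(q')$ is close to $b(q)$.
\end{proof}

\subsection{Pinched geodesics}

\begin{defn}
A geodesic $\lambda$ in a fiber $X_q$ is \emph{$k$-pinched over} $p\in Q$ if it joins $a(q)$ to $b(q)$, where $a,b$ are $k$-sections with $d(a(p),b(p))\le k$.
\end{defn}

Left translates of $\lambda$ are again $k$-pinched. Every subsegment $[x,y]$ of $\lambda$ is uniformly pinched over $p$. Indeed, the sections $m(a,b,s_x)$ and $m(a,b,s_y)$ pass through $x$ and $y$, and over $p$ both lie on $[a(p),b(p)]$, which has bounded length.

\begin{prop}\label{key}
Let $q$ be a point of $Q_1$ nearest to $p\in Q$. A geodesic $\lambda\subset X_q$ that is $k$-pinched over $p$ is a uniform quasigeodesic of $G_1$.
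\end{prop}

\begin{proof}
Let $a,b$ be as in the definition. For $w\in G_1$ put
$$c_w=m(a,b,s_w),\qquad r(w)=c_w(q)\in\lambda .$$
Then $r$ is the identity on $\lambda$. Let $w,w'$ be adjacent in $G_1$. The sections $s_w,s_{w'}$ are close over $\pi(w)$, so by (H4) the uniform sections $c_w,c_{w'}$ are close over $\pi(w)$. They are also close over $p$, where both lie on $[a(p),b(p)]$. Since $\pi(w)\in Q_1$, the geodesic $[p,\pi(w)]$ passes close to $q$ by (H2). Lemma \ref{between} now gives $d_K(r(w),r(w'))\le C$ for a uniform $C$. Summing along a geodesic of $G_1$, we obtain
$$d_1(x,y)\le d_K(x,y)\le C\,d_1(x,y)$$
for all $x,y\in\lambda$.
\end{proof}

\section{Distortion comes from pinching}

\subsection{Exact sequences and the retraction}\label{sec-es}
Here is the precise form of Scholium \ref{schol}.

\begin{prop}\label{retract}
Let $H<G_1$ be quasiconvex in $G_1$ but not in $G$. Then there are a finitely generated subgroup $K_1<H\cap K$, a point $u\in G_1$ and constants $k,D$ such that the neighborhood $N_D(K_1u)$ in the fiber $Ku$ contains arbitrarily long $k$-pinched geodesics.
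\end{prop}

\begin{proof}
Let $\rho:Q\to Q_1$ and $P:(G_1,d_1)\to H$ be nearest point projections. Define $f:G\to H$ by
$$f(g)=P\big(s_g(\rho\pi(g))\big).$$
This map is the identity on $H$. If $d_1(f(g),f(g'))$ were bounded over all adjacent pairs $g,g'\in G$, then $d_1$ would be at most a constant multiple of $d$ on $H$, and $H$ would be undistorted in $G$. So it is unbounded.

For an adjacent pair, put $p=\pi(g)$ and $q=\rho(p)$. The fiber geodesic $\beta=[s_g(q),s_{g'}(q)]$ is $(k_0+1)$-pinched over $p$. By Proposition \ref{key} it is a uniform quasigeodesic of $G_1$. The map $P$ sends its first endpoint to $f(g)$. By (H2), applied to $\rho$ and then to $P$, it sends the second endpoint close to $f(g')$. By (H3), the geodesics $\beta$ therefore have arbitrarily long subsegments $\lambda$ in $HU$, where $U$ is a fixed ball about $1$ in $G_1$. These subsegments are $k$-pinched for a fixed $k$.

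Translate each $\lambda$ by an element of $H$ so that it starts in $U$. As $U$ is finite, we may assume that all of them start at the same point $u$. They then lie in $HU\cap Ku$. Each set $Hu'\cap Ku$ is empty or a single orbit of $H\cap K$. Hence $HU\cap Ku$ lies in the fiber neighborhood $N_D((H\cap K)u)$ for some $D$. Fact \ref{walk}, applied to $H\cap K$ acting on $Ku$, gives a subgroup $K_1$ that serves for all $\lambda$.
\end{proof}

\begin{theorem}[{cf.\ \cite[Theorem 4.1]{MS}}]\label{general}
The subgroup $K_1$ of Proposition \ref{retract} is distorted in $G$, and in particular infinite. If $[G_1:H]=\infty$, then $[K:H\cap K]=\infty$, and so $[K:K_1]=\infty$.
\end{theorem}

\begin{proof}
Suppose that $K_1$ is undistorted in $G$. Its orbit map to $(Ku,d_K)$ is Lipschitz, so $d_K\le Cd+C$ on $N_D(K_1u)$ for some $C$. Let $\lambda=[a(q),b(q)]$ lie in this set and be $k$-pinched over $p$ by the sections $a,b$. Then $\lambda$ is a uniform quasigeodesic of $G$. It forms a quadrilateral with $a([q,p])$, $b([q,p])$ and a path of length at most $k$. By (H1), each $z\in\lambda$ is close to $a(q')$ or $b(q')$ for some $q'$. Applying $\pi$ shows that $q'$ is close to $q$, so $z$ is close to an endpoint of $\lambda$. This bounds the length of $\lambda$, contrary to Proposition \ref{retract}.

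If $H\cap K$ has finite index in $K$, then $\partial G_1=\Lambda_{G_1}(K)\subset\Lambda_{G_1}(H)$, and so $H$ has finite index in $G_1$.
\end{proof}

\begin{rem}
For $[G_1:H]=\infty$, the statement in \cite{MS} adds that $\Lambda_K(K_1)\ne\partial K$. We do not need this clause, but it follows as it does there. By \cite{M98} the inclusion $K\to G_1$ extends continuously to the boundaries, so $\Lambda_K(K_1)=\partial K$ would again give $\Lambda_{G_1}(K)=\Lambda_{G_1}(K_1)\subset\Lambda_{G_1}(H)$.
\end{rem}

\noindent{\bf Surface and free group fibers:}
As in \cite{MS}, we now quote the earlier theorem on subgroups of the fiber: \emph{for a sequence as in Theorem \ref{main}, finitely generated subgroups of infinite index in $K$ are quasiconvex in $G$.} This is \cite[Theorem 1.3]{DKL} for surface groups, and \cite[Theorem 7.9]{DT} or \cite[Theorem 5.14]{MR} for free groups. In the free case the infinite order elements of $Q$ must be atoroidal, which holds because $G$ contains no $\mathbb Z^2$.

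\begin{proof}[Proof of Theorem \ref{main}]
If $H$ were not quasiconvex in $G$, the subgroup $K_1$ of Theorem \ref{general} would violate the statement just quoted.
\end{proof}

\subsection{Invariant subgroups of the fiber}\label{sec-inv}
The proof of Theorem \ref{main} is complete. In this subsection we show that the appeal to \cite{DKL,DT,MR} can be avoided as well. We return to a general sequence $(*)$.

\begin{theorem}\label{invariant}
Let $H<G_1$ be quasiconvex in $G_1$ but not in $G$. Then there are an infinite finitely generated subgroup $A<H\cap K$ and an element $g\in G$ such that $\pi(g)$ has infinite order and $gAg^{-1}\subset A$.
\end{theorem}

Let $\lambda\subset X_q$ be $k$-pinched over $p$ by the sections $a,b$. Choose a geodesic $q=q_0,\dots,q_n=p$ in $Q$ and put $\lambda_t=[a(q_t),b(q_t)]$, with $\lambda_0=\lambda$. Given an integer $R$ and a point $x\in\lambda_t$ at distance at least $R$ from both ends, write $x^-$ and $x^+$ for the points of $\lambda_t$ at distance $R$ before and after $x$. The next lemma says that a translate which overlaps $\lambda_t$ stays nearby at all earlier times.

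\begin{lemma}\label{overlap}
There are uniform integers $R,C\ge1$ with the following property. Suppose that $h\in K$ and that $h\lambda_t$ contains $x^-,x,x^+$. Put $c=m(a,b,s_x)$. Then for every $j\le t$, the geodesic $h\lambda_j$ passes within $d_K$-distance $C$ of the point $c(q_j)\in\lambda_j$.
\end{lemma}

\begin{proof}
Let $\bar a=m(ha,hb,a)$, $\bar b=m(ha,hb,b)$ and $\bar c=m(ha,hb,c)$. These are uniform sections, and they are close over $p$, where they lie on $h\lambda_n$. Let $D_0$ be the constant of (H3) for projecting one geodesic of a fiber to another. By Lemma \ref{between} there is a uniform $R$ such that, if two of these sections are within $d_K$-distance $D_0$ over some $q_j$ with $j\le t$, then they are less than $R$ apart over $q_t$.

Now $\bar c(q_t)=x$. Since $x^-\in h\lambda_t$, we have
$$d_K(a(q_t),\bar a(q_t))\le d_K(a(q_t),x^-)=d_K(a(q_t),x)-R .$$
So $\bar a(q_t)$ is at least $R$ from $x$, and likewise so is $\bar b(q_t)$. Hence $\bar c(q_j)$ is more than $D_0$ from both $\bar a(q_j)$ and $\bar b(q_j)$. By (H3), each of the two pieces into which $c(q_j)$ cuts $\lambda_j$ meets $N_{D_0}(h\lambda_j)$. This neighborhood is uniformly quasiconvex, so $c(q_j)$ is close to $h\lambda_j$.
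\end{proof}

\begin{proof}[Proof of Theorem \ref{invariant}]
Take $K_1,u,k,D$ from Proposition \ref{retract}, and let $\lambda\subset N_D(K_1u)$ be $k$-pinched. With the notation above, define
$$E_t=\{h\in K_1: h\lambda_j\text{ meets }N_C(\lambda_j)\text{ for all }j\le t\},\qquad A_t=\langle E_t\rangle .$$
Thus $K_1\supset A_0\supset A_1\supset\cdots\supset A_n$.

\smallskip
\emph{Step 1: $\lambda_t$ meets at most $M$ orbits of $A_t$, with $M$ independent of $\lambda$ and $t$.}
Call $(x^{-1}x^-,x^{-1}x^+)\in K\times K$ the \emph{type} of $x\in\lambda_t$. All but at most $2R$ points of $\lambda_t$ have a type, and the number of types is bounded. If $x,y$ have the same type, then $h=xy^{-1}\in K$ takes $y^-,y,y^+$ to $x^-,x,x^+$, so Lemma \ref{overlap} applies to $h$. In particular, if also $K_1x=K_1y$, then $h\in E_t$, and $x,y$ lie in one orbit of $A_t$.

It remains to bound the number of cosets $K_1y$ as $y$ runs over the points with the type of a fixed $x$. By Lemma \ref{overlap} with $j=0$, each set $xy^{-1}K_1u$ meets the fiber ball of radius $C+D$ about $c(q_0)$. This ball does not depend on $y$. Distinct cosets $K_1y$ give disjoint sets $xy^{-1}K_1u$, so their number is at most the cardinality of the ball.

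\smallskip
\emph{Step 2: with $u_t=a(q_t)$, the group $B_t=u_t^{-1}A_tu_t$ is generated by elements of $K$ of length at most $2M+C$.}
The image of $\lambda_t$ in the graph $A_t\backslash X_{q_t}$ is connected and has at most $M$ vertices. So $\lambda_t\subset N_M(A_tu_t)$. Let $A'$ be generated by the elements of $A_t$ that move $u_t$ at most $2M+C$. By Fact \ref{walk}, $\lambda_t\subset N_M(A'u_t)$. For $h\in E_t$ there are thus $h_1,h_2\in A'$ with
$$d_K(hh_1u_t,h_2u_t)\le 2M+C .$$
Then $h_2^{-1}hh_1\in A'$, so $h\in A'$. Hence $A_t=A'$, as claimed. It follows that all the groups $B_t$, for all $\lambda$, belong to one finite list $\mathcal B$ of finitely generated subgroups of $K$.

\smallskip
\emph{Step 3: pigeonholing.}
Write $|\lambda_t|$ for the length of $\lambda_t$. We know that $|\lambda_n|$ is bounded, and the bi-Lipschitz maps in the proof of Lemma \ref{median} give $|\lambda_t|\le C'|\lambda_{t+1}|+C'$ for a uniform $C'$. So, given $T$, by taking $\lambda$ long we can ensure that $n\ge T$ and that $\lambda_0,\dots,\lambda_T$ are as long as we wish. By Step 1, $B_t$ has at least $|\lambda_t|/M$ elements. As $\mathcal B$ is finite, we can therefore make $B_0,\dots,B_T$ all infinite.

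Some group $B$ occurs at least $T/|\mathcal B|$ times among them. Let $j$ be its first occurrence. For each occurrence $t$, the element $g=u_j^{-1}u_t$ satisfies
$$gBg^{-1}=u_j^{-1}A_tu_j\subset u_j^{-1}A_ju_j=B,$$
and the images $\pi(g)=q_j^{-1}q_t$ are distinct. Letting $T\to\infty$, we find a single infinite $B\in\mathcal B$, conjugate in $G$ to a subgroup $A$ of $K_1$, for which the set $\{\pi(g): gBg^{-1}\subset B\}$ is infinite. This set is closed under multiplication. If all its elements had finite order, it would be an infinite torsion subgroup of the hyperbolic group $Q$. So it contains an element of infinite order. Conjugating $B$ to $A$ finishes the proof.
\end{proof}

We now deduce Theorem \ref{main} from Theorem \ref{invariant}. Suppose that $H$ is not quasiconvex in $G$, take $A$ and $g$ as above, and let $\phi\in Aut(K)$ be conjugation by $g$. Then $\phi(A)\subset A$, and $[K:A]=\infty$ by Theorem \ref{general}. Moreover $\phi$ is \emph{atoroidal}, that is, it has no nontrivial periodic conjugacy class. For if $\phi^i(z)=hzh^{-1}$ with $i\ge1$, $h\in K$ and $1\ne z\in K$, then $z$ and $h^{-1}g^i$ generate a copy of $\mathbb Z^2$ in $G$. In each family this leads to a contradiction by a known argument.

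\medskip
\noindent{\bf Surface group fibers:}
For each $i$, the map $\phi$ is a bijection from the finite set of index $i$ subgroups of $K$ containing $A$ to the set of those containing $\phi(A)$. The first set is contained in the second, so they are equal. Every finitely generated subgroup of $\pi_1(\Sigma)$ is an intersection of finite index subgroups \cite{Sc}, and hence $\phi(A)=A$. A based homeomorphism of $\Sigma$ inducing $\phi$ therefore lifts to a homeomorphism of the cover corresponding to $A$. This cover is a non-compact surface with nontrivial finitely generated fundamental group. Up to homotopy, the lift permutes the finitely many oriented simple curves around its ends, and these curves are essential. So $\phi$ is not atoroidal, a contradiction.

\medskip
\noindent{\bf Free group fibers:}
By convex cocompactness, $\langle\pi(g)\rangle$ has unbounded orbits in the free factor complex. So no positive power of $\phi$ preserves the conjugacy class of a proper nontrivial free factor; that is, $\phi$ is fully irreducible. But \emph{a nontrivial finitely generated subgroup of $F_n$ that is mapped into itself by a fully irreducible atoroidal automorphism has finite index.} This goes back to \cite[Proposition 2.4]{BFH}, and the form used here is a special case of \cite[Proposition 4.1]{Mut}. It contradicts $[K:A]=\infty$. \qed

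\begin{rem}
Convex cocompactness was used here only to see that $\phi$ is fully irreducible. So for $K=F_n$, Theorem \ref{main} holds whenever the groups in $(*)$ are hyperbolic and every infinite order element of $Q$ is fully irreducible. The counter-example in \cite[Section 4.1]{MS} shows that hyperbolicity alone is not enough.
\end{rem}

\end{document}
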